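\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\tB}{\mathcal{B}}
\newcommand{\tE}{\mathcal{E}}
\newcommand{\tG}{\mathcal{G}}
\newcommand{\tP}{\mathcal{P}}
\newcommand{\tS}{\mathcal{S}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\tY}{\mathcal{Y}}
\newcommand{\tZ}{\mathcal{Z}}
\newcommand{\iC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\Fin}{\mathcal{S}^{\mathrm{fin}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\comma}{\mathbin{\downarrow}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
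\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Internal sites and the Giraud--Diaconescu theorem for $\infty$-toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The Giraud--Diaconescu theorem presents any geometric morphism between Grothendieck toposes
  by a site internal to its codomain.
  We show that this fails for $\infty$-toposes, and we determine exactly the bases over which it holds.

  Every $\infty$-topos over $\tB$ has an internal site if and only if $\tB$ is \emph{rigid:}
  each $\infty$-connected 2-cell between geometric morphisms into $\tB$ is invertible.
  All $n$-localic $\infty$-toposes are rigid, as are their subtoposes and slices.
  The case where $\tB$ is spaces is the recent theorem that every $\infty$-topos has a site.

  The object classifier, parametrized spectra, and the big Zariski and \'etale toposes
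  of derived algebraic geometry are not rigid, and each has a point with no internal site.
  The classifier of a finite limit theory is rigid just when all its sorts are truncated.

  The method is to treat a geometric morphism as a bundle, with fibres given by classifiers
  that are stable under pullback.
  A site transports the fibres along $\infty$-connected 2-cells.
  Conversely, adding such transports freely to any bundle gives one that has a site.

  Maths Subject Classification 18N60; 18B25 18F10 03G30

  Keywords: $\infty$-topos, internal site, classifying topos, change of base, topological localization
\end{abstract}

\section{Introduction}\label{sec:Intro}

A geometric morphism $p\colon\tE\to\tB$ is a map between generalized spaces,
but it is also a single space, described in the mathematics of $\tB$.
What makes the second reading usable is the theorem of Giraud~\cite{Gir72} and Diaconescu~\cite{Dia75}
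(see also~\cite[B3.3]{Joh02}):
if both toposes are Grothendieck, then $\tE$ is the topos of sheaves on a site internal to $\tB$.

Vickers~\cite{Vic17} treats such a morphism, when it comes from an extension of theories, as a \emph{bundle}.
Its fibres are classifying toposes, and they are carried to one another by pullback when the base changes.
To prove this he breaks the construction of a classifier into steps of two kinds,
adjoining a torsor for an internal category and inverting a morphism,
and checks each against change of base.
Neither step leaves the world of sites.
For the second, that is because inverting a morphism amounts to inverting two monomorphisms,
its image and its diagonal.

For $\infty$-toposes this last argument breaks down.
The monomorphisms associated with a morphism $u$ only force it to be $\infty$-connected~\cite{ABFJ24},
and so a left exact localization need not come from a Grothendieck topology~\cite[6.5.2]{Lur09}.
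Hence the question, discussed by Lurie and asked explicitly by Rezk,
of whether every $\infty$-topos has \emph{some} site.
The recent preprint~\cite{Eve26}, which also recounts the history, answers that it does.

That settles the question over one base, the $\infty$-topos of spaces.
The present paper is about its relative form, the one that Giraud and Diaconescu answered for 1-toposes:
\emph{is every geometric morphism of $\infty$-toposes presented by a site internal to its codomain?}
The closest result I know is that of Martini and Wolf~\cite{MW23},
who present $\tE$ as a left exact localization of internal presheaves over $\tB$.
They make no claim that the localization comes from a topology.

The answer is no, and it already fails for the generic instance of Vickers's second step.
Let $\tS[X]$ be the $\infty$-topos classifying an object $X$.
Inverting $X\to 1$ gives a point of $\tS[X]$, and no site internal to $\tS[X]$ presents that point
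(Example~\ref{ex:noSite}).

The bundle view explains why.
An arbitrary bundle offers no way to move a point of one fibre into another along a 2-cell of the base,
and for that reason~\cite{Vic17} admits only invertible 2-cells there.
For $\infty$-toposes there is a slightly larger class, the 2-cells with $\infty$-connected components.
A 2-cell $f\to g$ gives a functor $f^\ast\iC\to g^\ast\iC$ for each internal category $\iC$,
and if the 2-cell is $\infty$-connected then a topology cannot tell this functor from an equivalence.
A bundle with a site must therefore have transport along all such 2-cells.

This turns out to be the only obstruction to the theorem over a given base.
Call $\tB$ \emph{rigid} if every $\infty$-connected 2-cell between geometric morphisms into $\tB$ is invertible.
Our main result, Theorem~\ref{thm:main}, is that
\begin{quote}
  \emph{every geometric morphism with codomain $\tB$ has an internal site if and only if $\tB$ is rigid.}
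\end{quote}
It extends the theorem of~\cite{Eve26} to all the bases that come from ordinary sites,
with either sheaves or hypersheaves, and it shows exactly where the extension must stop.

Section~\ref{sec:Bundles} uses change of base to establish transport, and gives the first counterexamples.
Section~\ref{sec:Invert} repairs the step of inverting a morphism,
at the price of using a category that is not fibred over the base.
In Section~\ref{sec:Rigid} we make that category fibred, identify what it then classifies,
and deduce the main theorem.

\subsection{Subtoposes and monomorphisms}\label{sec:Sub}

From now on ``category'' means $\infty$-category and ``topos'' means Grothendieck $\infty$-topos,
as in~\cite{Lur09}.
$\tS$ is the topos of spaces, and a space is \emph{finite} if it is built from the point by finite colimits.
A \emph{map} $f\colon\tY\to\tE$ is a geometric morphism; we also call it a \emph{point} of $\tE$ in $\tY$.
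A 2-cell $f\to g$ is a natural transformation $f^\ast\to g^\ast$.
Composition is in applicative order.

For a small category $A$ we write $[A]=\Fun(A,\tS)$ and $h^a=A(a,-)$.
A functor $\pi\colon A\to D$ gives a map $[\pi]\colon[A]\to[D]$.
Its inverse image is the restriction $\pi^\ast$, which has a left adjoint $\pi_!$ with $\pi_!h^a=h^{\pi a}$.
Natural transformations give 2-cells in the same direction.
If $A$ has finite colimits, then a point $e$ of $[A]$ in $\tY$ is the same as a left exact functor
$A^\op\to\tY$, by $e(a)=e^\ast h^a$~\cite[6.1.5.2]{Lur09}.

An \emph{embedding} is a map with fully faithful direct image.
We call its domain a \emph{subtopos}, and identify it with a full subcategory of the codomain.
Its points are then a full subcategory of the points of the codomain.
For arbitrarily large regular $\kappa$, the $\kappa$-compact objects of a topos $\tE$ form a category $C^\op$
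closed under finite limits, and the resulting map $\tE\to[C]$ is an embedding~\cite[6.1.5]{Lur09}.

We shall use the main theorem of~\cite{ABFJ22} in the following form.
The iterated diagonals of a morphism include the morphism itself.

\begin{proposition}\label{prop:ABFJ}
  Let $\Sigma$ be a set of morphisms in a topos $\tE$.
  The objects that are local for all pullbacks of iterated diagonals of members of $\Sigma$
  form a subtopos $\tE[\Sigma^{-1}]$.
  A point $f$ of $\tE$ lies in it iff $f^\ast$ inverts $\Sigma$.
  Every subtopos is of this form.
\end{proposition}

We say that the subtopos is \emph{cut out} by $\Sigma$.
It is \emph{topological} if it can be cut out by monomorphisms.
Topological subtoposes correspond to Lawvere--Tierney topologies~\cite{ABFJ24},
and for $[A]$ they are the sheaf toposes for Grothendieck topologies on $A^\op$~\cite[6.2.2.17]{Lur09}.

A morphism is \emph{$\infty$-connected} if all its iterated diagonals are effective epimorphisms.
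Equivalently, it is inverted by a certain subtopos, the \emph{hypercompletion}~\cite[6.5.2]{Lur09}.
Such morphisms therefore satisfy 2-out-of-3 and are closed under colimits and finite limits.
They are preserved by inverse images, and they are invertible as soon as they are truncated.

We call a 2-cell $\infty$-connected if all its components are.
Both this and invertibility can be checked on any family of objects
that generates the codomain topos under colimits and finite limits.

\begin{lemma}\label{lem:top}
  \begin{enumerate}
  \item
    Topological embeddings are closed under pullback and composition.
  \item
    For a set $\Sigma$ of morphisms in $\tE$, the points that make all of $\Sigma$ $\infty$-connected
    are the points of a topological subtopos.
  \item
    Let $f\to g$ be an $\infty$-connected 2-cell between points of $\tE$.
    A topological subtopos of $\tE$ contains $f$ iff it contains $g$.
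  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Inverse and direct images both preserve monomorphisms.

  (2) Invert the images of all the iterated diagonals, as in~\cite{ABFJ24}.

  (3) Let $m$ be monic.
  If one of $f^\ast m$ and $g^\ast m$ is invertible, then by 2-out-of-3 the other is $\infty$-connected.
  Being monic, it is invertible too.
\end{proof}

\begin{example}\label{ex:T}
  Let $\Fin_\ast$ be the category of finite pointed spaces.
  The excisive functors form a subtopos $\tT\subseteq[\Fin_\ast]$, with reflection
  \[
    P_1=\colim_n T_1^n\text{,}\qquad T_1W(K)=W(\ast)\times_{W(\Sigma K)}W(\ast)
  \]
  (\cite{Goo03}, \cite[6.1.1]{Lur17}).
  This is the topos of parametrized spectra, found by Biedermann and Rezk; see~\cite{Hoy19}.

  The formula shows that $T_1$ inverts any monomorphism that is invertible at $\ast$.
  Applying this to the images of iterated diagonals, we see that
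  \emph{if $w$ is invertible at $\ast$ then $P_1w$ is $\infty$-connected.}

  For instance, $P_1$ takes the functor $K\mapsto K$ to $H\colon K\mapsto\Omega^\infty\Sigma^\infty K$.
  So the base point $1\to H$ and the projection $H\to 1$ are $\infty$-connected in $\tT$, though not invertible.
\end{example}

\section{Internal sites as bundles}\label{sec:Bundles}

\subsection{Change of base}\label{sec:Base}

We recall some internal category theory, for which see~\cite{Mar21,MW23}.
An \emph{internal category} $\iC$ in $\tB$ is a complete Segal object $(C_n)_{n\geq 0}$.
A \emph{diagram} on it is a simplicial object $W$ over $\iC$ such that the initial vertex maps
give equivalences $W_n\simeq W_0\times_{C_0}C_n$.
The diagrams form a topos $[\iC,\tB]$, with a map to $\tB$ whose inverse image is $V\mapsto V\times\iC$.

The functor $W\mapsto W_0$, from $[\iC,\tB]$ to $\tB/C_0$, is conservative and preserves colimits.
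By the Yoneda lemma it has a left adjoint $\Phi$, with
\[
  (\Phi V)_n=V\times_{C_0}C_{n+1}\text{.}
\]
Here the pullback uses the initial vertex, and the map to $C_n$ omits that vertex.

When $\tB=[D]$, an internal category is a functor from $D$ to small categories,
or equivalently a cocartesian fibration $\pi\colon A\to D$.
Its diagrams unstraighten to the left fibrations over $A$,
so that $[\iC,[D]]\to[D]$ is $[\pi]\colon[A]\to[D]$.

\begin{definition}\label{def:site}
  A map $p\colon\tE\to\tB$ \emph{has an internal site} if $\tE$ is equivalent over $\tB$
  to a topological subtopos of $[\iC,\tB]$, for some internal category $\iC$.
\end{definition}

The site itself is $\iC^\op$ together with the corresponding Lawvere--Tierney topology.
We do not ask it to have finite limits, to be subcanonical or to be truncated.

The next proposition is the torsor step of~\cite{Vic17}.
We need it only for change of base along an embedding.

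\begin{proposition}\label{prop:base}
  Let $i\colon\tB\to\tP$ be an embedding and $\iC$ an internal category in $\tP$.
  Then $[i^\ast\iC,\tB]\simeq\tB\times_{\tP}[\iC,\tP]$.
\end{proposition}
\begin{proof}
  The functor $i^\ast\colon[\iC,\tP]\to[i^\ast\iC,\tB]$ is left exact.
  It has a right adjoint $V\mapsto\iC\times_{i_\ast i^\ast\iC}i_\ast V$, with invertible counit.
  Thus $[i^\ast\iC,\tB]$ is a subtopos of $[\iC,\tP]$.
  It lies over $\tB$, and so it is contained in the pullback.

  Let $L$ be the reflection onto the pullback.
  For the reverse inclusion we show that $L$ inverts every morphism $w$ of diagrams
  for which $i^\ast w_0$ is invertible.
  Let $v\colon V\to V'$ be a morphism over $C_0$ inverted by $i^\ast$.
  Then $L$ inverts $v\times\iC$, and hence also $\Phi v$,
  which is its pullback along $\Phi V'\to V'\times\iC$.
  Moreover $\Psi v=(\Phi v)_0$ is a pullback of $v$, so it is again inverted by $i^\ast$.
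  It follows that $L$ inverts $\Phi\Psi^nw_0$ for all $n$.
  By monadicity, $w$ is the colimit of its bar resolution, whose terms are these morphisms.
\end{proof}

Every internal category in $\tB$ is the inverse image of its direct image.
Hence, once an embedding $\tB\subseteq[D]$ is chosen,
\emph{the toposes $[\iC,\tB]$ are exactly the pullbacks $\tB\times_{[D]}[A]$ for cocartesian fibrations $A\to D$.}

\subsection{Classifying a 2-cell}\label{sec:Comma}

For a functor $\pi\colon A\to D$, the comma category $\pi\comma D$ has objects $(a,\phi\colon\pi a\to d)$.
We write $s$ and $t$ for its projections to $A$ and $D$, and $\theta\colon\pi s\to t$ for the canonical transformation.
The functor $t$ is always a cocartesian fibration.
Comma categories are the standard source of relative sites for 1-toposes~\cite{Gir72,CZ21}.

We need to know the points of $[\pi\comma D]$ in toposes that are not hypercomplete.
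There, flatness of a functor cannot be checked by covering conditions~\cite{RS22},
so we use change of base instead.

\begin{proposition}\label{prop:comma}
  Suppose $D$ has finite colimits, and let $\pi\colon A\to D$ be any functor.
  Then $z\mapsto([s]z,[t]z,\theta z)$ is an equivalence between the points of $[\pi\comma D]$ in $\tY$
  and the triples $(e,b,\alpha)$, where $e$ and $b$ are points of $[A]$ and $[D]$ in $\tY$
  and $\alpha\colon[\pi]e\to b$.
\end{proposition}
\begin{proof}
  Suppose first that $A$ has finite colimits and $\pi$ preserves them.
  Then $\pi\comma D$ has finite colimits, preserved by $s$ and $t$, and all the points are left exact functors.
  By the adjunction $\pi_!\dashv\pi^\ast$, a 2-cell $e^\ast\pi^\ast\to b^\ast$ is the same as a transformation
  $e^\ast\to b^\ast\pi_!$, in other words a transformation $e(a)\to b(\pi a)$.

  We have $s^\ast h^a=h^{(a,\id)}$ and $t^\ast h^d=h^{(0,0\to d)}$.
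  So the triple of $z$ has $e(a)=z(a,\id)$ and $b(d)=z(0,0\to d)$,
  with the transformation induced by $(0,0\to\pi a)\to(a,\id)$.
  In the other direction, a triple gives a left exact functor
  \[
    z(a,\phi\colon\pi a\to d)=e(a)\times_{b(\pi a)}b(d)\text{.}
  \]
  Evaluating this at $(a,\id)$ and at $(0,0\to d)$ returns the triple.
  The other composite is the identity because $(a,\phi)$ is naturally the pushout of
  \[
    (a,\id)\longleftarrow(0,0\to\pi a)\longrightarrow(0,0\to d)\text{.}
  \]

  In general, let $A\subseteq\overline{A}$ be the free completion under finite colimits,
  and $\overline{\pi}\colon\overline{A}\to D$ the extension of $\pi$ that preserves them.
  The inclusion is fully faithful, so $[A]\to[\overline{A}]$ is an embedding.
  Since $D$ has pushouts, $s\colon\overline{\pi}\comma D\to\overline{A}$ is a cocartesian fibration,
  and its restriction to $A$ is $\pi\comma D$.
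  By Proposition~\ref{prop:base},
  \[
    [\pi\comma D]\simeq[A]\times_{[\overline{A}]}[\overline{\pi}\comma D]\text{.}
  \]
  By the first case, this classifies the triples in which $e$ lies in $[A]$.
\end{proof}

\subsection{Transport of fibres}\label{sec:Transport}

Bundles of 1-toposes with transport along \emph{all} 2-cells are the opfibrations studied in
\cite[B4.4]{Joh02} and~\cite{HV20}.
A site gives a fragment of that structure.

\begin{proposition}\label{prop:transport}
  Suppose $p\colon\tE\to\tB$ has an internal site.
  Let $e\colon\tY\to\tE$ be a point and $\alpha\colon pe\to b$ an $\infty$-connected 2-cell.
  Then there is a 2-cell $\tilde{\alpha}\colon e\to e'$ between points of $\tE$ such that
  \begin{enumerate}
  \item
    $pe'\simeq b$, by an equivalence that identifies $p\tilde{\alpha}$ with $\alpha$;
  \item
    if $y\colon\tY'\to\tY$ makes $\alpha y$ invertible, then $\tilde{\alpha}y$ is invertible; and
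  \item
    $\tilde{\alpha}$ is $\infty$-connected.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Choose an embedding $\tB\subseteq[D]$ where $D$ has finite colimits.
  There is a cocartesian fibration $\pi\colon A\to D$ such that $\tE$ is a topological subtopos of
  $\tP=\tB\times_{[D]}[A]$.
  Cocartesian lifting gives a functor $r\colon\pi\comma D\to A$ and a transformation $\gamma\colon s\to r$
  with $\pi\gamma\simeq\theta$.

  Let $z$ be the point of $[\pi\comma D]$ that classifies $(e,b,\alpha)$,
  and put $e'=[r]z$ and $\tilde{\alpha}=\gamma z$.
  So far $e'$ is a point of $[A]$.
  The 2-cell $\tilde{\alpha}$ lies over $\alpha$, and in particular $e'$ lies in $\tP$.

  Let $\iota\colon A\to\pi\comma D$ be $a\mapsto(a,\id)$.
  If $\alpha y$ is invertible then $zy$ and $[\iota]ey$ have equivalent triples, so they are equivalent.
  But $\gamma\iota$ is invertible, since it consists of cocartesian lifts of identities.
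  This proves~(2), and taking $y$ to be the hypercompletion of $\tY$ gives~(3).

  Finally, by (3) and Lemma~\ref{lem:top}(3), the point $e'$ lies in $\tE$.
\end{proof}

\begin{example}\label{ex:noSite}
  The points of the object classifier $\tS[X]=[\Fin]$ in $\tY$ are the objects of $\tY$.
  The $\infty$-connected 2-cells are the $\infty$-connected morphisms,
  since $X$ generates under colimits and finite limits.
  Let $H$ be as in Example~\ref{ex:T}.
  None of the following maps has an internal site.
  \begin{enumerate}
  \item
    The embedding $\tS\to\tS[X]$ cut out by $X\to 1$.
    Transport along $1\to H$ would show that $H$ is terminal.
  \item
    The map that adjoins a morphism $X\to X'$ to a pair of generic objects.
    Transport of $\id_H$ along $(H,H)\to(1,H)$ would factor $\id_H$ through $1$.
  \item
    The point $\tS\to\tT$ given by evaluation at $\ast$.
    The morphisms $W(\ast)\to W$ form an $\infty$-connected 2-cell from $\tT\to\tS\to\tT$ to the identity.
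    Transport along it would factor the identity of $\tT$ through $\tS$, and so make $H$ constant.
  \end{enumerate}
\end{example}

\section{Inverting a morphism}\label{sec:Invert}

Proposition~\ref{prop:transport} depended on $A\to D$ being a cocartesian fibration.
In this section we show that there is no obstruction when arbitrary functors are allowed.

\begin{definition}
  A \emph{presentation} of a map $p\colon\tE\to[D]$ is a functor $\pi\colon A\to D$ between small categories,
  with an embedding $j\colon\tE\to[A]$ and an equivalence $[\pi]j\simeq p$.
  It is \emph{topological} if $j$ is.
\end{definition}

Presentations compose: a presentation of $j$ gives another presentation of $p$.
We shall use this to improve them in stages until they are topological.

For $D$ terminal the outcome, Theorem~\ref{thm:present}, is the theorem of~\cite{Eve26},
and I claim no novelty for that case.
Because we need to keep control of the map to $[D]$, we give a complete proof that does not rely on it.

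\subsection{Finite mapping spaces}\label{sec:Finite}

\begin{lemma}\label{lem:exists}
  If $D$ has finite colimits, then every map $p\colon\tE\to[D]$ has a presentation.
\end{lemma}
\begin{proof}
  View $p$ as a left exact functor $D^\op\to\tE$.
  Choose $C^\op\subseteq\tE$ as in Section~\ref{sec:Sub}, large enough to contain the image.
  This gives a functor $\rho\colon D\to C$ that preserves finite colimits.
  By the first part of the proof of Proposition~\ref{prop:comma}, the topos $[\rho\comma C]$ classifies
  left exact functors $x$ on $D^\op$ and $y$ on $C^\op$, with a transformation $x\to y\rho^\op$.
  Take the subtopos where $y$ lies in $\tE$ and the transformation is invertible.
  It is equivalent to $\tE$, and the map $[s]\colon[\rho\comma C]\to[D]$ restricts to $p$ on it.
\end{proof}

\begin{lemma}\label{lem:finite}
  For any small category $M$, the identity of $[M]$ has a presentation $\pi\colon N\to M$
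  in which all the mapping spaces of $N$ are finite.
\end{lemma}
\begin{proof}
  We use a small object argument, building $N$ as the colimit of a chain $N_0=\emptyset\to N_1\to\cdots$ over $M$.
  Given $\pi\colon N_k\to M$, consider all choices, up to equivalence, of a finite simplicial set $K$,
  a diagram $g\colon K\to N_k$ and a cocone $K^\triangleright\to M$ on $\pi g$.
  For each choice, attach $K^\triangleright$ to $N_k$ along $g$, by a pushout of categories.
  The result is $N_{k+1}$, and the cocones extend $\pi$ to it.

  A functor $N_{k+1}\to\tS$ consists of a functor $W$ on $N_k$ and, for each new vertex $z$,
  a space $W(z)$ with a map $\colim_KWg\to W(z)$.
  From this we read off the functors that corepresent evaluation.
  We find that $N_k\to N_{k+1}$ is fully faithful, that the only morphism out of $z$ is its identity, and that
  \[
    N_{k+1}(n,z)\simeq\colim_{K}N_k(n,g-)\qquad(n\in N_k)\text{.}
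  \]
  By induction, all mapping spaces are finite.

  Fix $m\in M$.
  A finite diagram in $\pi\comma m$ lies over some $N_k$,
  and by construction it has a cocone with vertex of the form $(z,\id_m)$.
  Hence $\pi\comma m$ is filtered, and each of its objects maps to one for which $\pi n\to m$ is invertible.
  The latter objects therefore form a filtered and cofinal full subcategory.

  Now $(\pi_!W)(m)$ is the colimit of $W$ over $\pi\comma m$.
  Filteredness shows that $\pi_!$ is left exact,
  and the cofinal subcategory shows that the counit $\pi_!\pi^\ast\to\id$ is invertible.
  Thus $\pi_!$ is the inverse image of an embedding $[M]\to[N]$, and this is a section of $[\pi]$.
\end{proof}

\subsection{Spreading a morphism over the natural numbers}\label{sec:Spread}

We now come to the replacement for the image and diagonal of $u$.
We shall extend $A$ so that $u$ becomes an infinite composite,
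each factor of which fails to be invertible at just one level.
Discarding finitely many levels is a topological operation.

\begin{proposition}\label{prop:spread}
  Let $u\colon F\to G$ be a morphism in $[A]$ such that all the spaces $Fa$ and $Ga$ are finite.
  Then the embedding $[A][u^{-1}]\to[A]$ has a topological presentation.
\end{proposition}
\begin{proof}
  Write $\tE=[A][u^{-1}]$, and $L\colon[A]\to\tE$ for the reflection.

  \emph{The category.}
  Let $\Nbar$ be the poset $\NN\cup\{\infty\}$.
  Using the functors $a\mapsto u_a$ and $X\mapsto(X_0\to X_\infty)$ into the arrow category $\tS^{\to}$, form
  \[
    \NN\times\bigl(A\times_{\tS^{\to}}\Fun(\Nbar,\tS)\bigr)\text{.}
  \]
  Let $A_u$ be the full subcategory on those $(n,a,X)$ for which $X_i\to X_j$ is invertible unless $i\leq n<j$,
  and let $\pi\colon A_u\to A$ be the projection.
  We call $n$ the \emph{level}.

  The sequence $X$ is determined by $n$ and $a$, so we write the object as $(n,a)$.
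  Explicitly, $X=c_n^\ast u_a$, where $c_n\colon\Nbar\to\{0<1\}$ sends $i$ to $0$ iff $i\leq n$.
  Since $c_n$ has a left adjoint, with values $0$ and $n+1$, we have
  \[
    \Map(c_n^\ast u_a,X')\simeq\Map(u_a,\,X'_0\to X'_{n+1})
  \]
  naturally in the sequence $X'$.
  Hence, naturally in an object $(m,a',X')$ of level $m\geq n$,
  \begin{equation}\label{eq:hom}
    A_u\bigl((n,a),(m,a')\bigr)\simeq
    A(a,a')\times_{\Map(u_a,u_{a'})}\Map(u_a,\,X'_0\to X'_{n+1})\text{.}
  \end{equation}
  If $m=n$ then $X'_{n+1}\to X'_\infty$ is invertible, and so $\pi$ restricts to an equivalence on each level.
  If $m>n$ then $X'_0\to X'_{n+1}$ is naturally equivalent to the identity of $Fa'$.

  This suggests defining $I^a$ in $[A]$ by the following pullback.
  The bottom morphism picks out the identity of $u_a$,
  and the right hand one is induced by the morphism of arrows $(\id,u)\colon\id_F\to u$.
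  \[
    \xymatrix{
      {I^a} \ar[r] \ar[d] & {\Map(u_a,\id_F)} \ar[d] \\
      {h^a} \ar[r] & {\Map(u_a,u)}
    }
  \]
  Here $\Map(u_a,V\to W)=V^{Fa}\times_{W^{Fa}}W^{Ga}$.
  By our hypothesis this is a finite limit, so it is preserved by $L$.
  Since $L$ inverts $u$, it follows that \emph{$L$ inverts $I^a\to h^a$.}

  Let $U_m$ be the subterminal object of $[A_u]$ supported on the levels $\geq m$.
  Then~\eqref{eq:hom} gives equivalences
  \begin{equation}\label{eq:rep}
    h^{(n,a)}\times U_m\simeq\pi^\ast I^a\times U_m\quad\text{over }\pi^\ast h^a\qquad(m>n)\text{.}
  \end{equation}

  Let $\tG\subseteq[A_u]$ be the topological subtopos cut out by all the $U_m\to1$, with reflection $\ell$.
  By Proposition~\ref{prop:ABFJ} its objects are those local for all the projections $V\times U_m\to V$.
  Note that $\ell$ inverts any morphism that is invertible on all sufficiently high levels.
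  We shall show that $[\pi]$ restricts to an equivalence $\tG\to\tE$.

  \emph{The comparison functor.}
  Evaluating the sequence $X$ at $i$ defines an object $X_i$ of $[A_u]$.
  The morphism $X_i\to X_{i+1}$ is invertible except on level $i$, so $\ell$ inverts it.
  Also $X_\infty=\colim_{i\in\NN}X_i$, because each sequence is eventually constant.
  Therefore $\ell$ inverts $X_0\to X_\infty$, which is $\pi^\ast u$.

  It follows that $\ell\pi^\ast\simeq\varphi L$ for an inverse image functor $\varphi\colon\tE\to\tG$.
  By~\eqref{eq:rep} we have $\ell h^{(n,a)}\simeq\varphi LI^a$,
  so the image of $\varphi$ generates $\tG$ under colimits.
  Since $\varphi$ preserves colimits, it remains only to show that it is fully faithful.

  \emph{The counits.}
  We claim that, for every $W$ in $[A]$ and every $n$, the functor $L$ inverts
  \begin{equation}\label{eq:counit}
    \pi_!(\pi^\ast W\times U_n)\longrightarrow W\text{.}
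  \end{equation}
  Let $\pi_{n,k}$ be the restriction of $\pi$ to the levels from $n$ to $k$,
  and let $\epsilon_{n,k}(W)$ be the counit $(\pi_{n,k})_!\pi_{n,k}^\ast W\to W$.
  No morphism lowers the level, so $\pi^\ast W\times U_n$ is the left Kan extension of its restriction
  to the levels $\geq n$.
  Hence~\eqref{eq:counit} is the colimit over $k$ of the $\epsilon_{n,k}(W)$.
  We show that $L$ inverts these, for all $W$ at once, by induction on $k-n$.

  For $k=n$, the functor $\pi_{n,n}$ is an equivalence.
  For $k>n$ we may assume $W=h^a$, because both ends of the counit preserve colimits in $W$.
  Consider the following square, restricted to the levels from $n$ to $k$.
  \[
    \xymatrix{
      {h^{(n,a)}\times U_{n+1}} \ar[r] \ar[d] & {\pi^\ast h^a\times U_{n+1}} \ar[d] \\
      {h^{(n,a)}} \ar[r] & {\pi^\ast h^a}
    }
  \]
  It is a pushout: its horizontal morphisms are invertible on level $n$, and its vertical ones on the higher levels.
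  Applying $(\pi_{n,k})_!$ gives a pushout of objects over $h^a$.
  At bottom left the structure morphism is the identity, and at top right it is $\epsilon_{n+1,k}(h^a)$.
  At top left, by~\eqref{eq:rep}, it is $\epsilon_{n+1,k}(I^a)$ followed by $I^a\to h^a$.
  All three are inverted by $L$.
  So then is the fourth, which is $\epsilon_{n,k}(h^a)$, and the claim is proved.

  \emph{Full faithfulness.}
  We first check that $L\pi_!$ inverts each projection $V\times U_m\to V$.
  We may assume $V=h^{(n,a)}$.
  If $m\leq n$ the projection is already invertible.
  If $m>n$ then, by~\eqref{eq:rep}, $\pi_!$ takes it to the composite
  \[
    \pi_!(\pi^\ast I^a\times U_m)\longrightarrow I^a\longrightarrow h^a\text{,}
  \]
  and $L$ inverts both factors.

  By adjunction, then, $\pi^\ast M$ lies in $\tG$ whenever $M$ lies in $\tE$.
  Thus $\varphi$ is simply the restriction of $\pi^\ast$.
  Finally, \eqref{eq:counit} with $n=0$ gives
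  \[
    \Map(\pi^\ast W,\pi^\ast M)\simeq\Map(\pi_!\pi^\ast W,M)\simeq\Map(W,M)
  \]
  for all $M$ in $\tE$, as required.
\end{proof}

\begin{theorem}\label{thm:present}
  If $D$ has finite colimits, then every map $p\colon\tE\to[D]$ has a topological presentation.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:exists} and~\ref{lem:finite} there is a presentation $\tE\subseteq[N]$
  in which $N$ has finite mapping spaces.
  The subtopos $\tE$ is cut out by a set of morphisms.
  It is also cut out by their coproduct $v$, since each of them is a pullback of $v$.

  Regard $v$ as an object of $[N\times\Delta^1]$.
  It is a filtered colimit of objects $v_\lambda$ built from corepresentables by finite colimits,
  and we may take the index category to be a directed poset $\Lambda$~\cite[5.3.1]{Lur09}.
  Each $v_\lambda$ has finite values.
  So $u_{(n,\lambda)}=(v_\lambda)_n$ defines a morphism $u$ with finite values in $[A]$, where $A=N\times\Lambda$.

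  The functor $\colim_\Lambda\colon[A]\to[N]$ is left exact and takes $u$ to $v$.
  Since $\Lambda$ is weakly contractible, its right adjoint is fully faithful,
  with image the functors that invert the morphisms of $\Lambda$.
  These are the objects local for the morphisms $h^{(n,\mu)}\to h^{(n,\lambda)}$ with $\lambda\leq\mu$,
  which are monic because $\Lambda$ is a poset.
  We thus have a topological embedding $[N]\to[A]$, and it is a section of the map induced by the projection $A\to N$.

  This gives a presentation $\tE\subseteq[A]$ in which $\tE$ is cut out by $u$ and a set of monomorphisms.
  In other words, $\tE$ is a topological subtopos of $[A][u^{-1}]$.
  Now apply Proposition~\ref{prop:spread} and Lemma~\ref{lem:top}(1).
\end{proof}

\section{Sites over a rigid base}\label{sec:Rigid}

\subsection{Rigid toposes}\label{sec:RigidDef}

\begin{definition}\label{def:rigid}
  A topos $\tB$ is \emph{rigid} if, for every topos $\tY$,
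  every $\infty$-connected 2-cell between points of $\tB$ in $\tY$ is invertible.
\end{definition}

This is a Whitehead theorem for the models of the theory that $\tB$ classifies,
whereas hypercompleteness is a Whitehead theorem for the objects of $\tB$.
Neither implies the other.
$\tS[X]$ is hypercomplete but, as we have seen, not rigid.
Sheaves on the Hilbert cube are not hypercomplete~\cite[6.5.4]{Lur09}, but they are rigid by the following.

\begin{proposition}\label{prop:rigid}
  \begin{enumerate}
  \item
    A topos generated under colimits by truncated objects is rigid.
  \item
    Subtoposes and slices of rigid toposes are rigid.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) The component at a truncated object is an $\infty$-connected morphism between truncated objects,
  so it is invertible.

  (2) If $q\colon\tE\to\tB$ is an embedding or a slice projection,
  then every object of $\tE$ is a finite limit of objects of the form $q^\ast W$.
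  So a 2-cell $\alpha$ between points of $\tE$ is invertible as soon as $q\alpha$ is.
\end{proof}

In particular all $n$-localic toposes are rigid, and so are their hypercompletions.

We shall also need to know that there are enough rigid toposes.
The construction is in the spirit of the Diaconescu cover and the acyclic covers of~\cite{JM90}.
It uses Joyal's delocalization theorem (see~\cite{Ste17} or~\cite[7.3.15]{Cis19}):
for a quasicategory $A$, with category of simplices $\Delta/A$, the last vertex map $\tau\colon\Delta/A\to A$
is the localization at the morphisms that preserve last vertices.

\begin{lemma}\label{lem:cover}
  For any topos $\tY$ there is a map $q\colon\tY'\to\tY$ such that $q^\ast$ is fully faithful
  and $\tY'$ is generated under colimits by $0$-truncated objects.
\end{lemma}
\begin{proof}
  Write $\tY=[A][\Sigma^{-1}]$ with $A$ a quasicategory.
  Put $Q=\Delta/A$ and $\tY'=[Q][(\tau^\ast\Sigma)^{-1}]$, and let $q$ be the restriction of $[\tau]$.
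  Since $Q$ is an ordinary category, its corepresentables give $0$-truncated generators for $\tY'$.
  Since $\tau$ is a localization, $\tau^\ast$ is fully faithful.
  So it suffices to show that $\tau^\ast$ takes objects of $\tY$ into $\tY'$.

  We first show that, for each simplex $\sigma\colon\Delta^n\to A$,
  the induced functor $\tau_\sigma\colon Q_{\sigma/}\to A_{\tau\sigma/}$ is also a localization.
  A simplex of $A_{\sigma/}$ is a map $x\colon\Delta^n\star\Delta^k\to A$ that extends $\sigma$,
  and this gives a functor $\iota\colon\Delta/(A_{\sigma/})\to Q_{\sigma/}$.
  Conversely, an object of $Q_{\sigma/}$ is a factorization of $\sigma$ as
  $\delta\colon\Delta^n\to\Delta^m$ followed by $\sigma'\colon\Delta^m\to A$.
  We define a functor $\rho$ by sending it to
  \[
    \Delta^n\star\Delta^{\{\delta(n),\ldots,m\}}\longrightarrow\Delta^m\xrightarrow{\ \sigma'\ }A\text{,}
  \]
  where the first map is $\delta$ on one factor and the inclusion on the other.
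  That first map also gives a transformation $\iota\rho\to\id$,
  and the inclusions $\Delta^k\subseteq\Delta^{\{n\}}\star\Delta^k$ give a transformation $\id\to\rho\iota$.
  The components of both preserve last vertices, and $\iota$ and $\rho$ respect such morphisms.
  Hence $\iota$ becomes an equivalence when they are inverted.
  Now $\tau_\sigma$ inverts them, and $\tau_\sigma\iota$ is the last vertex map of $A_{\sigma/}$
  followed by the equivalence $A_{\sigma/}\to A_{\tau\sigma/}$.
  So $\tau_\sigma$ is a localization.

  Next, for $w\colon W'\to W$ in $[A]$ and $V\to\tau^\ast W$ in $[Q]$, the canonical morphism
  \[
    \tau_!(V\times_{\tau^\ast W}\tau^\ast W')\longrightarrow\tau_!V\times_WW'
  \]
  is invertible.
  Both sides preserve colimits in $V$, so we may assume $V=h^\sigma$.
  After pulling back $w$, we may also assume $W=h^{\tau\sigma}$.
  The slices over $V$ and $W$ are then $[Q_{\sigma/}]$ and $[A_{\tau\sigma/}]$,
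  and the morphism is the counit of $(\tau_\sigma)_!\dashv\tau_\sigma^\ast$.
  This is invertible because $\tau_\sigma$ is a localization.

  Thus $\tau_!$ takes pullbacks of $\tau^\ast w$ to pullbacks of $w$.
  Let $w$ range over the iterated diagonals of members of $\Sigma$.
  By adjunction and Proposition~\ref{prop:ABFJ}, if $M$ lies in $\tY$ then $\tau^\ast M$ lies in $\tY'$.
\end{proof}

\subsection{Adding transport freely}\label{sec:Free}

A topological presentation becomes an internal site when we replace $\pi$ by the fibration $\pi\comma D\to D$.
This may enlarge the topos presented, and Proposition~\ref{prop:comma} tells us by exactly how much.

\begin{theorem}\label{thm:hat}
  Let $p\colon\tE\to\tB$ be any map.
  There is a topos $\widehat{\tE}$ that classifies the triples $(e,b,\alpha)$,
  where $e$ is a point of $\tE$, $b$ is a point of $\tB$, and $\alpha\colon pe\to b$ is $\infty$-connected.
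  The map $\widehat{p}\colon\widehat{\tE}\to\tB$, given by $(e,b,\alpha)\mapsto b$, has an internal site.
\end{theorem}
\begin{proof}
  Choose an embedding $\tB\subseteq[D]$ where $D$ has finite colimits.
  By Theorem~\ref{thm:present}, the composite $\tE\to[D]$ has a topological presentation,
  with $\pi\colon A\to D$ and $\tE\subseteq[A]$.
  Since $t\colon\pi\comma D\to D$ is a cocartesian fibration, Proposition~\ref{prop:base} shows that
  \[
    \tP=\tB\times_{[D]}[\pi\comma D]
  \]
  is of the form $[\iC,\tB]$.
  By Proposition~\ref{prop:comma} it classifies the triples $(e,b,\alpha\colon[\pi]e\to b)$
  with $e$ in $[A]$ and $b$ in $\tB$.

  Now require that $e$ lie in $\tE$, and then that the components of $\alpha$ at the objects $h^d$ be $\infty$-connected.
  By Lemma~\ref{lem:top}(1) and~(2), this defines a topological subtopos of $\tP$.
  It has the stated points.
\end{proof}

There is a map $\eta\colon\tE\to\widehat{\tE}$ over $\tB$, given by $e\mapsto(e,pe,\id)$.
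It identifies $\tE$ with the subtopos where $\alpha$ is invertible.

\begin{proposition}\label{prop:single}
  Let $p\colon\tE\to\tB$ be a map.
  \begin{enumerate}
  \item
    If every $\infty$-connected 2-cell of the form $pe\to b$ is invertible, then $p$ has an internal site.
  \item
    If $\tE$ is rigid, then the converse of (1) holds.
  \item
    In general, $p$ is a retract over $\tB$ of a map with an internal site
    iff $\eta$ has a retraction over $\tB$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) The hypothesis says that $\eta$ is an equivalence, so Theorem~\ref{thm:hat} applies.

  (2) By Proposition~\ref{prop:transport}, the 2-cell is $p\tilde{\alpha}$
  for an $\infty$-connected 2-cell $\tilde{\alpha}$ between points of $\tE$, and that is invertible.

  (3) If $\eta$ has a retraction, then $p$ is a retract of $\widehat{p}$.
  Conversely, let $j\colon\tE\to\tZ$ and $k\colon\tZ\to\tE$ be maps over $\tB$ with $kj\simeq\id$ over $\tB$,
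  where $\tZ\to\tB$ has an internal site.
  Let $(e,b,\alpha)$ be the generic triple, in $\widehat{\tE}$.
  Transport of $je$ along $\alpha$ gives $\tilde{\alpha}\colon je\to e'$,
  where $e'\colon\widehat{\tE}\to\tZ$ is a map over $\tB$.
  Since $\alpha\eta$ is the identity, Proposition~\ref{prop:transport}(2) shows that
  $\tilde{\alpha}\eta\colon j\to e'\eta$ is an equivalence over $\tB$.
  Then $ke'$ is the required retraction.
\end{proof}

We can now say precisely where the Giraud--Diaconescu theorem holds.

\begin{theorem}\label{thm:main}
  The following are equivalent for a topos $\tB$.
  \begin{enumerate}
  \item
    Every map $\tE\to\tB$ has an internal site.
  \item
    Every map $\tE\to\tB$ for which $\tE$ is generated under colimits by $0$-truncated objects has an internal site.
  \item
    $\tB$ is rigid.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (3)$\Rightarrow$(1) is Proposition~\ref{prop:single}(1), and (1)$\Rightarrow$(2) is trivial.

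  (2)$\Rightarrow$(3):
  Let $\alpha\colon f\to g$ be an $\infty$-connected 2-cell between points of $\tB$ in $\tY$.
  Take $q\colon\tY'\to\tY$ as in Lemma~\ref{lem:cover}.
  By hypothesis $fq\colon\tY'\to\tB$ has an internal site, and $\tY'$ is rigid by Proposition~\ref{prop:rigid}.
  So Proposition~\ref{prop:single}(2), with $e$ the identity of $\tY'$, shows that $\alpha q$ is invertible.
  Since $q^\ast$ is fully faithful, $\alpha$ is invertible.
\end{proof}

\subsection{Finite limit theories}\label{sec:Lex}

For the classifier of a finite limit theory, rigidity can be read off from the theory.

\begin{proposition}\label{prop:lex}
  Suppose $D$ has finite colimits.
  Then every map into $[D]$ has an internal site iff each $h^d$ is $n$-truncated for some $n$, which may depend on $d$.
\end{proposition}
\begin{proof}
  By Theorem~\ref{thm:main} the first condition says that $[D]$ is rigid.

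  $\Leftarrow$: This is Proposition~\ref{prop:rigid}(1).

  $\Rightarrow$:
  Fix $d$, and for $K$ in $\Fin_\ast$ write $K\otimes d$ for the colimit of the constant diagram $d$
  on the underlying space of $K$.
  The projections $K\otimes d\to d$ give a 2-cell between two maps $[\Fin_\ast]\to[D]$.
  Its components are invertible at $\ast$, so by Example~\ref{ex:T} its restriction to $\tT$ is $\infty$-connected,
  and hence invertible.

  Take the component at $h^d$, and its fibre over $\id_d$.
  This is the functor $R(K)=\Map_{D/d}(d,K\otimes d)$.
  We have $R(\ast)\simeq\ast$, and $P_1R$ is terminal, so that
  \[
    P_1R(S^0)=\colim_n\Omega^nR(S^n)
  \]
  is contractible.
  The colimit injections give a natural pointed map $K\to R(K)$.
  By naturality, the image in $\Omega^nR(S^n)$ of the non-base point of $S^0$ is the map $S^n\to R(S^n)$.
  That map is therefore null-homotopic for some $n$.
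  Its transpose is the identity of $S^n\otimes d$, which thus factors as $S^n\otimes d\to d\to S^n\otimes d$.
  Hence $S^n\otimes d\to d$ is invertible.
  So $h^d\to(h^d)^{S^n}$ is invertible, which says that $h^d$ is $(n-1)$-truncated.
\end{proof}

Passing to sheaves need not restore rigidity.

\begin{example}\label{ex:DAG}
  Let $D$ be the category of compact animated (that is, simplicial commutative) rings,
  and let $\tB\subseteq[D]$ be the topos of Zariski or of \'etale sheaves.
  An algebraically closed field $k$ gives a point $p\colon\tS\to\tB$.

  The trivial square-zero extensions $K\mapsto k\oplus\widetilde{C}_\ast(K;k)$ define a point of $[D]$ in $[\Fin_\ast]$,
  and by restriction a point $b$ in $\tT$.
  The inclusions of $k$ give a 2-cell from the constant point $k$ to $b$,
  which is $\infty$-connected by Example~\ref{ex:T}.
  By Lemma~\ref{lem:top}(3), $b$ lies in $\tB$.
  The 2-cell is not invertible, because the underlying space of $k\oplus\widetilde{C}_\ast(K;k)$
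  is an excisive functor of $K$ that is not constant.

  Thus $\tB$ is not rigid, and by Proposition~\ref{prop:single}(2) the point $p$ has no internal site.
\end{example}

\section{Conclusion}\label{sec:Conc}

For Grothendieck 1-toposes, bundles and internal sites describe the same things.
For $\infty$-toposes a site carries more: it transports the fibres along $\infty$-connected 2-cells.
Any bundle acquires a site once that transport is added freely,
and so the two notions agree over exactly those bases where there is nothing to add.

In particular, the theorem that every $\infty$-topos has a site is not base-independent in the sense of~\cite{Vic17}.
It fails over parametrized spectra, even though every truncated object there is just a space.
A higher version of the programme of~\cite{Vic17} can still use classifiers for its fibres.
But Example~\ref{ex:noSite} shows that the steps of adjoining and inverting a morphism
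cannot in general be carried out with sites.

One question is left open.
For a single map whose domain and codomain are both non-rigid,
Proposition~\ref{prop:single} characterizes the existence of a site only up to retracts.
I do not know whether the maps with internal sites are closed under retracts over the base.

\end{document}
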